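\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\hopt}{h_{opt}}
\newcommand{\hN}{h_{opt,N}}

\begin{document}
\sloppy

\begin{center}
{\Large\textbf{A short proof of the Kimeldorf--Wahba correspondence for constrained interpolation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\noindent\textbf{Abstract}\\
Bay, Grammont and Maatouk showed that the Maximum \textit{A Posteriori} (MAP) of a discretized Gaussian process, conditioned on exact data and on a convex constraint, tends uniformly to the constrained interpolant of least norm in the Reproducing Kernel Hilbert Space (RKHS) of the process. We give a short and self-contained proof. A separating hyperplane in the space of data bounds the discrete minima, and compactness then identifies the limit. The data points need not be knots and the subdivisions need not be nested. The same argument gives convergence under a weaker interior condition than the original one. Two examples illustrate that condition.
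\bigskip

\noindent\textbf{Keywords: constrained interpolation; Reproducing Kernel Hilbert Space; Gaussian process; Maximum A Posteriori; separation of convex sets}

\section{Introduction}\label{intro}
Let an unknown function on $X=[0,1]$ be observed without noise at distinct points $x^{(1)},\ldots,x^{(n)}$, with values $\by=(y_1,\ldots,y_n)^\top$. Write $E=\mathcal{C}^0(X)$, with the supremum norm, and
\[
\Lambda f:=\bigl(f(x^{(1)}),\ldots,f(x^{(n)})\bigr)^\top,\qquad I:=\{f\in E:\ \Lambda f=\by\}.
\]
Take as prior a centered Gaussian process $Y$ with covariance $K$ and RKHS $H$. By the correspondence of Kimeldorf and Wahba \cite{KW}, the posterior mean is the element of least norm in $H\cap I$.

Suppose that the function is also known to lie in a closed convex set $C\subset E$, which may express bounds, monotonicity or convexity.\footnote{In \cite{BGM16}, $C$ is a pointwise closed convex subset of $\R^X$. That case is covered by passing to $C\cap E$.} The variational problem becomes
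\begin{equation}\label{P}\tag{$P$}
\min_{h\in H\cap C\cap I}\|h\|_H^2 .
\end{equation}
Bay, Grammont and Maatouk \cite[Theorem~2]{BGM16} proved that its solution $\hopt$ is the uniform limit of the posterior modes of piecewise linear approximations of $Y$.

Their proof first characterizes $H$ through an increasing sequence of discrete norms. It then uses a uniform embedding of the discrete spaces in $E$ and a projection inequality to reduce the theorem to the convergence of the minimal values. That convergence is obtained by weak compactness and a double limit along nested subdivisions. The proof is written for data points that are knots, and the general case is referred to \cite{BGM17}. The same route is followed for smoothing in \cite{BG}. Later work builds on these results to treat non-dense knots \cite{BLR} and to bound the error in the smoothing problem \cite{GBL}.

Our purpose is to prove the theorem directly, for arbitrary data points. From \cite{BGM16} we keep two classical tools, kernel interpolation at the knots and weak compactness. The other steps listed above are not needed. Data points lying between knots are handled by a remark in $\R^n$: if the data vectors of a convex set of functions fill a neighborhood of $\by$, then every fine enough discretization of that set meets $I$.

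The ingredients are not new in themselves. An upper bound followed by compactness is the usual pattern of variational convergence \cite{Mosco,Daniel}. The remark above is an elementary instance of the stability of convex systems, for which see \cite[Chapter~4]{RW}. Moving a minimizer toward an interior point is a standard device, which to our recollection also appears in \cite{BGM17}; we could not consult the full text of that paper. Interior data vectors were used by Chui, Deutsch and Ward \cite{CDW} to characterize constrained interpolants.

Section~\ref{finite} recalls the finite-dimensional correspondence. Section~\ref{main} states and proves the theorem. Section~\ref{illus}, which is not needed for the proof, discusses the interior condition.

\section{The correspondence for finite-dimensional Gaussian processes}\label{finite}
The following statement is \cite[Proposition~1]{BGM16}. We include a proof for completeness.

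\begin{prop}\label{propfin}
Let $V$ be a finite-dimensional subspace of $E$ with a Euclidean norm $\|\cdot\|_V$, and let $Z$ be a standard Gaussian vector of $V$. Suppose that $I$ meets an open subset of $V$ contained in $C$. Then the law of $Z$ given $Z\in C\cap I$ has the density
\[
k^{-1}\,\mathbf{1}_{V\cap C\cap I}(h)\exp\bigl(-\tfrac12\|h\|_V^2\bigr),\qquad 0<k<\infty,
\]
with respect to Lebesgue measure on $V\cap I$. The only maximizer of this density is the element of least norm in $V\cap C\cap I$.
\end{prop}

\begin{proof}
The components of $Z$ on $V\cap\ker\Lambda$ and on its orthogonal complement are independent, and observing $\Lambda Z$ amounts to observing the second one. Hence, given $\Lambda Z=\by$, the density of $Z$ on $V\cap I$ is proportional to $\exp(-\frac12\|h\|_V^2)$. Under this law $C$ has positive probability, since it contains a nonempty open subset of $V\cap I$. Conditioning on $C$ gives the formula. Finally, the nonempty closed convex set $V\cap C\cap I$ has exactly one element of least norm.
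\end{proof}

\section{The main result}\label{main}
As in \cite{BGM16}, the paths of $Y$ are continuous, $K$ is continuous, and the Gram matrices of $K$ at distinct points are invertible. The reproducing property $u(x)=(u,K(\cdot,x))_H$ gives, for $u\in H$,
\begin{equation}\label{equi}
|u(x)-u(x')|^2\leq\|u\|_H^2\,\bigl(K(x,x)-2K(x,x')+K(x',x')\bigr)
\end{equation}
and $|u(x)|^2\leq\|u\|_H^2K(x,x)$. Thus $H$ embeds continuously in $E$, and $H\cap C\cap I$ is closed and convex in $H$. When this set is nonempty, \eqref{P} has a unique solution $\hopt$.

\subsection{Approximation of the Gaussian process}
For each $N$, choose knots $0=t_{N,0}<\cdots<t_{N,N}=1$, with mesh tending to $0$ as $N\to\infty$. Let $H_N$ be the space of continuous piecewise linear functions on these knots, and let $\pi_N:E\to H_N$ be interpolation at the knots. The value $\pi_Nf(x)$ is a convex combination of the values of $f$ at the two knots around $x$. Since $f$ is uniformly continuous,
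\begin{equation}\label{pi}
\|\pi_Nf\|_E\leq\|f\|_E\quad\text{and}\quad\|\pi_Nf-f\|_E\to0\qquad(f\in E).
\end{equation}
Put $\Gamma_N:=(K(t_{N,i},t_{N,j}))_{i,j}$ and $c_h:=(h(t_{N,j}))_j$. The process $Y^N:=\pi_NY$ is a standard Gaussian vector of $H_N$ for the norm
\[
\|h\|_{H_N}^2:=c_h^\top\Gamma_N^{-1}c_h .
\]
The discrete version of \eqref{P} is
\begin{equation}\label{PN}\tag{$P_N$}
\min_{h\in H_N\cap C\cap I}\|h\|_{H_N}^2 .
\end{equation}

\subsection{Asymptotic analysis}
The proof below uses three elementary lemmas, which are proved in Section~\ref{lemmas}. Recall also that a linear map from $H$ onto a finite-dimensional space is open, because it has a continuous linear right inverse.

\begin{thm}[Bay, Grammont and Maatouk]\label{mainthm}
Assume that
\begin{itemize}
\item[{\rm(H1)}] the interior of $H\cap C$ in $H$ meets $I$;
\item[{\rm(H2)}] $\pi_N(C)\subset C$ for every $N$.
\end{itemize}
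Then the following statements hold.
\begin{itemize}
\item[{\rm(i)}] For all large $N$, problem \eqref{PN} has a unique solution $\hN$.
\item[{\rm(ii)}] $\hN\to\hopt$ in $E$.
\item[{\rm(iii)}] For all large $N$, the posterior density of $Y^N$ given $Y^N\in C\cap I$ is
\[
L_{pos}^N(h)=k_N^{-1}\,\mathbf{1}_{H_N\cap C\cap I}(h)\exp\bigl(-\tfrac12\|h\|_{H_N}^2\bigr),\qquad 0<k_N<\infty .
\]
Its unique maximizer, the MAP estimator $\hat y_N$, equals $\hN$. In particular, $\hat y_N\to\hopt$ in $E$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By (H1), some open ball $B$ of $H$ lies in $C$ and meets $I$. The map $\Lambda:H\to\R^n$ is onto, because the Gram matrix at the data points is invertible. So $\Lambda(B)$ is a neighborhood of $\by$. For $0<s\leq1$, shrink $B$ toward $\hopt$:
\[
B_s:=(1-s)\hopt+sB\subset H\cap C .
\]
This set is convex, and $\Lambda(B_s)=(1-s)\by+s\Lambda(B)$ is still a neighborhood of $\by$. By Lemma~\ref{sep}, for every $N$ beyond a threshold depending on $s$, there is $g_N\in B_s$ with $\pi_Ng_N\in I$. By (H2), $\pi_Ng_N\in C$. Hence the closed convex set $H_N\cap C\cap I$ is nonempty, and \eqref{PN} has a unique solution.

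(ii) By minimality and Lemma~\ref{lift},
\[
\|\hN\|_{H_N}\leq\|\pi_Ng_N\|_{H_N}\leq\|g_N\|_H\leq\|\hopt\|_H+s\sup_{g\in B}\|g\|_H .
\]
The same lemma gives $u_N\in H$ with $\pi_Nu_N=\hN$ and $\|u_N\|_H=\|\hN\|_{H_N}$. Since $s$ is arbitrary,
\[
\limsup_{N}\|u_N\|_H\leq\|\hopt\|_H .
\]
By Lemma~\ref{compact}, every subsequence of $(u_N)$ has a further subsequence converging in $E$ to some $u\in H$ with $\|u\|_H\leq\|\hopt\|_H$. Along it, \eqref{pi} gives
\[
\|\hN-u\|_E\leq\|u_N-u\|_E+\|\pi_Nu-u\|_E\to0 .
\]
The set $C\cap I$ is closed in $E$ and contains every $\hN$, so it contains $u$. Thus $u$ solves \eqref{P}, and $u=\hopt$ by uniqueness. As the first subsequence was arbitrary, the whole sequence $(\hN)$ converges to $\hopt$.

(iii) By Lemma~\ref{lift}, $\pi_N$ maps $H$ onto $H_N$, so $\pi_N(B)$ is open in $H_N$. This set lies in $C$ by (H2), and it meets $I$ for large $N$ by the proof of (i) with $s=1$. Apply Proposition~\ref{propfin} to $V=H_N$ and $Z=Y^N$.
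\end{proof}

\paragraph{Comments}
The restriction to large $N$ is implicit in \cite{BGM16} and cannot be avoided: for $N=1$, no element of $H_N$ interpolates three non-collinear points. Piecewise linearity enters only through \eqref{pi}. The proof therefore applies unchanged to multilinear interpolation on tensor grids of $[0,1]^d$.

\subsection{Technical lemmas}\label{lemmas}

\begin{lem}\label{sep}
Let $D\subset E$ be convex, and suppose that $\Lambda(D)$ is a neighborhood of $\by$. Then $\pi_N(D)$ meets $I$ for all large $N$.
\end{lem}

\begin{proof}
Otherwise, for infinitely many $N$, the point $\by$ lies outside the convex set $\Lambda\pi_N(D)\subset\R^n$. For these $N$, the separation theorem in $\R^n$ gives a unit vector $v_N$ such that
\[
v_N^\top(\Lambda\pi_Nf-\by)\leq0\qquad\text{for all }f\in D .
\]
A subsequence of $(v_N)$ converges to a unit vector $v$. For each fixed $f\in D$, \eqref{pi} then gives $v^\top(\Lambda f-\by)\leq0$. This is impossible, since $\by+\varepsilon v\in\Lambda(D)$ for small $\varepsilon>0$.
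\end{proof}

The last two lemmas are standard facts on reproducing kernels. The first is a special case of the restriction theorem of Aronszajn \cite{Aron}.

\begin{lem}\label{lift}
For every $h\in H_N$,
\[
\|h\|_{H_N}=\min\{\|u\|_H:\ u\in H,\ \pi_Nu=h\},
\]
and the minimum is attained.
\end{lem}

\begin{proof}
Let $\beta=\Gamma_N^{-1}c_h$ and $w=\sum_j\beta_jK(\cdot,t_{N,j})$. Then $\pi_Nw=h$ and $\|w\|_H^2=\beta^\top\Gamma_N\beta=\|h\|_{H_N}^2$. If $u\in H$ and $\pi_Nu=h$, then $u-w$ vanishes at the knots, so it is orthogonal to $w$. Hence $\|u\|_H\geq\|w\|_H$.
\end{proof}

\begin{lem}\label{compact}
Every bounded sequence $(u_k)$ of $H$ has a subsequence converging in $E$ to some $u\in H$ with $\|u\|_H\leq\limsup_k\|u_k\|_H$.
\end{lem}

\begin{proof}
Take a subsequence converging weakly in $H$. Its limit $u$ satisfies the norm bound, by weak lower semicontinuity of the norm. The convergence is pointwise by the reproducing property. It is uniform because $X$ is compact and the sequence is equicontinuous by \eqref{equi}.
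\end{proof}

\section{Illustration}\label{illus}
The set $\Lambda(H\cap C)\subset\R^n$ consists of the data vectors for which \eqref{P} has a solution. The proof above shows that, for convergence, an interior point is needed only in this finite-dimensional set.

\begin{prop}\label{weaker}
Statements {\rm(i)} and {\rm(ii)} of Theorem~\ref{mainthm} remain true when {\rm(H1)} is replaced by
\begin{itemize}
\item[{\rm(H1$'$)}] $\by$ is an interior point of $\Lambda(H\cap C)$.
\end{itemize}
\end{prop}

\begin{proof}
The proofs of (i) and (ii) use only that $B$ is a convex subset of $H\cap C$, bounded in $H$, such that $\Lambda(B)$ is a neighborhood of $\by$. Choose a simplex in $\Lambda(H\cap C)$ with $\by$ in its interior. For each of its $n+1$ vertices choose a preimage in $H\cap C$, and let $B$ be the convex hull of these functions.
\end{proof}

The boundary of a convex subset of $\R^n$ has measure zero. Under (H2) alone, (i) and (ii) therefore hold for almost every data vector for which \eqref{P} has a solution.

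In both examples below, $K(x,x')=1+\min(x,x')$. Then $H$ is the Sobolev space $H^1(0,1)$ with $\|h\|_H^2=h(0)^2+\int_0^1(h')^2$. Condition (H2) holds in both.

First let $C$ be the set of nondecreasing functions in $E$. Given $h\in H\cap C$, keep $h(0)$ and replace $h'$ by $-1$ on $[0,\varepsilon]$. The new function is outside $C$ and tends to $h$ in $H$ as $\varepsilon\to0$. So (H1) fails for all data. On the other hand, (H1$'$) holds for all strictly increasing data, as piecewise linear interpolation shows. Proposition~\ref{weaker} thus covers cases that Theorem~\ref{mainthm} does not.

Next let $C$ be the set of convex functions in $E$, and observe $f(x)=|x-\frac13|$ at $0,\frac16,\frac13,\frac23,1$. A convex interpolant must be affine on $[0,\frac13]$ and on $[\frac13,1]$, so $C\cap I=\{f\}$. Then \eqref{P} has the solution $f$, while \eqref{PN} has none unless $\frac13$ is a knot. Hence (H1$'$) cannot be replaced by $H\cap C\cap I\neq\varnothing$.

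\section{Conclusion}
The constrained Kimeldorf--Wahba correspondence follows from two observations. By separation in $\R^n$, the discrete minima are asymptotically no larger than the minimum of \eqref{P}. By compactness, every cluster point of the discrete modes then solves \eqref{P}. Neither observation depends on the position of the knots relative to the data or on any relation between successive subdivisions.

\end{document}
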